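\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}{Question}
\theoremstyle{definition}\newtheorem*{eg}{Example}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1}:}
\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\QQ{\mathbb{Q}}
\def\Pr{\mathbb{P}}\def\tP{\widetilde{\mathbb{P}}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[The exact threshold for 1-independent percolation]{The exact threshold for 1-independent percolation in every large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bond percolation model is 1-independent if sets of edges with no common vertex have independent states. Let $p_{\max}(G)$ be the edge probability above which every such model on $G$ has an infinite cluster. It is known that $p_{\max}(\Z^d)$ lies between $4-2\sqrt3=0.5358\ldots$ and $0.5847+o(1)$. Falgas-Ravry and Pfenninger conjectured that the lower bound is attained in some finite dimension.

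We prove this conjecture: $p_{\max}(\Z^d)=4-2\sqrt3$ for every sufficiently large $d$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that the edges of an infinite graph $G$ are declared open or closed at random, and that we know only two things about the rule. Each edge is open with probability at least $p$, and whenever two sets of edges have no vertex in common, their states are independent. We call such a measure a \emph{$p$-model}. How large must $p$ be to force an infinite open cluster?

The second condition is known as \emph{$1$-independence}. It arises in renormalisation arguments, where the state of an edge is decided by looking at two adjacent blocks. Following Balister and Bollob\'as~\cite{BB}, define
$$p_{\max}(G)=\sup\{p:\text{some $p$-model on $G$ a.s.\ has no infinite cluster}\}.$$

The domination theorem of Liggett, Schonmann and Stacey~\cite{LSS} implies that $p_{\max}(\Z^2)<1$, and Balister, Bollob\'as and Walters~\cite{BBW} obtained the bound $0.8639$. Balister and Bollob\'as~\cite{BB} determined $p_{\max}$ for trees, and asked for $\lim_{d\to\infty}p_{\max}(\Z^d)$. Day, Falgas-Ravry and Hancock~\cite{DFH} proved that
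\begin{equation}\label{lower}
p_{\max}(\Z^d)\ \ge\ p_*:=4-2\sqrt3\qquad\text{for every }d\ge2.
\end{equation}
In the other direction, Balister, Johnston, Savery and Scott~\cite{BJSS} showed that the limit is at most $0.5847$. They also proved that $0.5551\le p_{\max}(\Z^2)\le0.8457$, so \eqref{lower} is strict in the plane.

Falgas-Ravry and Pfenninger~\cite{FP} proved that $p_{\max}(\Z^2\times K_n)\to p_*$, and conjectured that $p_*$ is also the limit for $\Z^d$. They then made the stronger conjecture that equality holds in \eqref{lower} for some \emph{finite} $d$. This paper proves the stronger conjecture.

Parts of our argument resemble the method of Balogh, Bollob\'as and Morris~\cite{BBM} for majority bootstrap percolation on the hypercube. They view a few consecutive spheres about a vertex as uniform hypergraphs, and push the witnesses of an event outwards through them, until the witnesses use disjoint coordinates and so become independent. Thus a small majority becomes a near certainty, and a late event is very unlikely because it needs many independent earlier ones. An effect like the first appears in Section~\ref{spheres}, with open paths as witnesses, and one like the second in Section~\ref{final}, with length scales in place of time. Their auxiliary process with lowered thresholds is not itself needed.

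Section~\ref{main} states the results and outlines the proof, and Section~\ref{tools} collects some tools. In Sections~\ref{spheres} and~\ref{reduce} we describe the local structure of an arbitrary $p_*$-model. Section~\ref{leak} is the only place where we use $p>p_*$. The proof is completed in Section~\ref{final}, and is followed by some questions and an appendix.

\section{Main Results}\label{main}

\begin{thm}\label{exact}
There exists $d_0$ such that $p_{\max}(\Z^d)=4-2\sqrt3$ for every $d\ge d_0$.
\end{thm}

In particular this answers the question of Balister and Bollob\'as. Let $Q_n$ be the hypercube, whose vertices we regard as subsets of $[n]$, and let $\times$ denote the Cartesian product. Since $\Z^k\times Q_n$ is a subgraph of $\Z^{k+n}$, Theorem~\ref{exact} follows from \eqref{lower} and the next result.

\begin{thm}\label{slab}
There exist $k,n\in\N$ such that, for every $p>p_*$, every $p$-model on $\Z^k\times Q_n$ almost surely has an infinite open cluster.
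\end{thm}

The essential point is that $k$ and $n$ do not depend on $p$. Throughout, we put
$$\theta=\frac{3-\sqrt3}{2}=0.633\ldots,\qquad\kappa=\sqrt3-1=0.732\ldots,$$
so that $\theta^2+(1-\theta)^2=\kappa^2=1-\theta\kappa=p_*$. The following construction is the heart of \eqref{lower}; see~\cite{DFH,FP}.

\begin{eg}
Take two copies of a graph, joined by a matching, and give the vertices independent states. A vertex of the first copy is red with probability $\theta$, and otherwise blue. A vertex of the second is blue with probability $\kappa$, and otherwise \emph{dust}. Open all red--red and blue--blue edges, and the matching edge at each dust vertex. This is a $p_*$-model in which no red vertex is joined to a blue one.
\end{eg}

The proof has three parts. First we find a distinguished cluster in each fibre $\{v\}\times Q_n$. The clusters of neighbouring fibres are very likely to be joined, unless the model is close to the Example there, in which case we speak of a barrier. Second, we prove an exact inequality which shows that a large flat barrier leaks as soon as $p>p_*$. Third, we show that a surface made of barriers and sparse random faults can enclose a large box only if it has a large flat piece.

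Several ideas are borrowed. The division into red, blue and dust comes from the analysis of $K_n\times K_2$ in~\cite{FP}, and spare coordinates are used to build disjoint paths in~\cite{BJSS}. Passing from approximate structure to an exact bound is the stability method of extremal graph theory. The geometry is that of two-neighbour bootstrap percolation~\cite{AL}, and faults are removed scale by scale in the manner of G\'acs~\cite{Gacs}.

\section{Tools}\label{tools}

The first three statements are proved in the appendix.

\begin{obs}\label{maj}
Let $Y,Y'$ be independent discrete random variables, and let $*$ be a distinguished value. If $\Pr(Y=Y'\ne*)\ge q>1/2$, then there is $z\ne*$ with $\Pr(Y=z)\ge q$ and $\Pr(Y'=z)\ge q$.
\end{obs}

\begin{lemma}\label{square}
For each $\eta>0$ there is $\delta>0$ with the following property. For $i=1,2$, let $a_i,b_i,a_i',b_i'\ge0$ satisfy
$$a_i+b_i\le1,\quad a'_i+b'_i\le1,\quad a_i,b_i'\ge\tfrac12,\quad a_ib_i'+b_ia_i'\le1-p_*.$$
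Suppose that $a_1a_2+b_1b_2$ and $a_1'a_2'+b_1'b_2'$ are at least $p_*-\delta$. Then the two vectors $(a_i,b_i,a_i',b_i')$ are either both within $\eta$ of $(\theta,1-\theta,0,\kappa)$, or both within $\eta$ of $(\kappa,0,1-\theta,\theta)$.
\end{lemma}

Let $\Gamma$ be an induced subgraph of $\Z^m$, and consider a set of its edges, each oriented from a \emph{tail} to a \emph{head}.
\begin{itemize}
\item The set is \emph{admissible} if no head lies on a second edge of the set, and the set never contains two opposite sides of a unit square with opposite orientations.
\item The set is \emph{convex} if each vertex is the head of at most one of its edges, and the signed count of its edges around each unit square of $\Gamma$ is zero.
\end{itemize}
A \emph{height function} for a convex set is a map $h:V(\Gamma)\to\Z$ which increases by one along each edge of the set and is constant along all other edges. It has the bootstrap property:
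\begin{equation}\label{boot}
\text{if two neighbours of $v$ have height at most $\tau$, then so does $v$.}
\end{equation}

\begin{lemma}\label{height}
\begin{enumerate}
\item[(a)] Partition $V(\Gamma)$ arbitrarily. If the edges between different parts all lie in an admissible set, then they form a convex set.
\item[(b)] Let $\Gamma$ be a box, or let $m\ge3$ and let $\Gamma$ be a box minus a box which is shorter in every direction. Then every convex set has a height function, unique up to an additive constant.
\item[(c)] If $\Gamma$ is a hypercube, then a vertex which is not a tail has maximum height.
\item[(d)] If $\Gamma$ is a hypercube and some vertex is the tail of exactly one edge of a convex set, then all edges parallel to that edge are in the set, with the same orientation.
\end{enumerate}
\end{lemma}

The next lemma is a standard consequence of~\cite{LSS} and the Peierls argument.

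\begin{lemma}\label{peierls}
For all $R,\eta>0$ there is $\eps>0$ with the following property. Consider a bond or site model on $\Z^2$ with range of dependence $R$ and marginals at least $1-\eps$. Almost surely there is an infinite cluster, and the origin lies in one with probability at least $1-\eta$. Moreover, the annulus $[-\ell,\ell]^2\setminus[-\sqrt\ell,\sqrt\ell]^2$ contains an open circuit around the origin, and an open path between its two boundaries, with probability tending to one uniformly as $\ell\to\infty$.
\end{lemma}

We also use the product Ramsey theorem~\cite{GRS}, and the theorem of de Finetti and Ryll-Nardzewski~\cite[Theorem~1.1]{Kal}: an infinite random sequence whose subsequences all have the same law is conditionally i.i.d.

\section{Percolation between two consecutive spheres}\label{spheres}

Fix a large integer $r$. Let $H$ be the inclusion graph on the $r$-subsets and $(r+1)$-subsets of $\QQ$, which we call \emph{lower} and \emph{upper} vertices. For $L\subset\QQ$, let $H[L]$ be the subgraph induced by the subsets of $L$. Write $u<v$ if $\max u<\min v$.

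Let $X$ be a finite graph. In this section we study a $p_*$-model on $X\times H$ which is \emph{homogeneous}, meaning that its law is unchanged on pulling back by any increasing map $\QQ\to\QQ$. We call $\{x\}\times H$ a \emph{layer}. The notation $o(1)$ refers to $r\to\infty$, uniformly over all such models.

\begin{lemma}\label{move}
Let $F\subset L\subset\QQ$, with $F$ finite and $L$ dense. Almost surely, every open path is sent to an open path in $X\times H[L]$ by some increasing map which fixes $F$.
\end{lemma}

\begin{proof}
Fix a path, and let $E(L)$ be the event that one of its images in $X\times H[L]$ under such a map is open. There is an order isomorphism $\QQ\to L$ fixing $F$, so $\Pr(E(L))=\Pr(E(\QQ))$. Also $E(L)\subset E(\QQ)$, and there are only countably many paths.
\end{proof}

Let $T$ be a lower vertex and $L$ a dense set disjoint from $T$. Let $U(x,T,L)$ consist of $(x,T)$ and those vertices of $X\times H[T\cup L]$ which use an element of $L$. A random variable is \emph{private to $(x,T)$} if, for every such $L$, it is almost surely determined by the edges inside $U(x,T,L)$. By choosing the sets $L$ disjoint from one another and from the vertices concerned, we see that variables private to distinct lower vertices are independent.

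Upper vertices have bounded degree, and need a different device. Fix an upper vertex $S$ and at most two layers. Group the edges of $H$ at $S$ into at least $r/2$ disjoint pairs. In a given layer, the events `this pair contains an open edge, and all other edges at $S$ are closed' are disjoint. So for some pair $ST,ST'$ this event has probability at most $4/r$ in both layers.

In each layer, let $T^-$ be the first lower neighbour of $S$, other than $T$ and $T'$, whose edge to $S$ is open, if there is one. Then
\begin{equation}\label{pair}
\Pr(T^-\text{ exists and }ST\text{ is open})\ \ge\ q:=p_*-4/r\ >\ 0.52,
\end{equation}
and likewise for $T'$. Given a private variable at each lower vertex, define its value at $S$ to be its value at $T^-$, or $*$ if $T^-$ does not exist. The values at $S$, $T$ and $T'$ in the two layers are determined inside disjoint vertex sets, so they are independent.

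\begin{lemma}\label{giant}
Each layer $\{x\}\times H$, taken on its own, has a cluster $G_x$ with the following properties.
\begin{enumerate}
\item[(a)] For any lower vertices $T^1<T^2<\cdots$ tending to infinity, $G_x$ almost surely contains a proportion at least $q$ of them.
\item[(b)] The event $(x,T)\in G_x$ is private to $(x,T)$, and has probability at least $q$.
\item[(c)] The probability that $G_x$ is joined to $G_y$ in $X\times H$ is $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a single layer until the last line. For a vertex $v$, let $c(v)$ be the supremum of $\min u$ over the vertices $u$ of its cluster. If $s<t$ are rationals and $[s,t]\cap v=\emptyset$, then $\Pr(c(v)>s)=\Pr(c(v)>t)$ by homogeneity. Hence
\begin{equation}\label{cv}
c(v)\in v\cup\{\infty\}\quad\text{almost surely.}
\end{equation}
By \eqref{cv} and Lemma~\ref{move} with $F=T$, the variable $c(T)$ is private. Call a cluster \emph{free} if $c=\infty$ on it.

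\claim{1} The cluster of $T$ is free with probability at least $q$.

\begin{proof}[Proof of claim]
By \eqref{pair} and Observation~\ref{maj}, some value $z$ is taken with probability at least $q$ by each of $c(T)$ and $c(T^-)$. Suppose that $z$ is finite, so that $z\in S$. By \eqref{cv}, the edge from $S$ to $S\setminus\{z\}$ is almost surely closed when $c(T^-)=z$. This gives $q\le1-p_*$, which is false.
\end{proof}

Take translates $S^1<S^2<\cdots$ of $S$ tending to infinity, with corresponding vertices $T^i$ and $T^{i,-}$. Label the clusters by independent uniform variables. The labels of the $T^i$ are conditionally i.i.d., so each cluster $C$ contains $T^i$ for a set of $i$ having a density $a(C)$. Any two sequences as in (a) have interlacing subsequences, so $a(C)$ almost surely does not depend on the sequence. Define $a^-(C)$ in the same way from the $T^{i,-}$.

If $C$ is free then $a(C)>0$. Indeed, $C$ contains lower vertices $u<u'$. For each fixed such pair and large $i$, the labels of $u,u',T^i,T^{i+1},\ldots$ are conditionally i.i.d., and a value which occurs twice in such a sequence has positive density.

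Let $L$ be dense and disjoint from all the $S^i$. By Lemma~\ref{move}, a free $T^i$ is joined to $H[L]$ inside $H[T^i\cup L]$, and vertices of $H[L]$ which are joined at all are joined inside $H[L]$. So the edges of $\bigcup_iH[T^i\cup L]$ determine which $T^i$ are free, and which of these lie in the same cluster.

This has two consequences. First, using odd and even $i$ with disjoint sets $L$, we see that $a_*=\max_Ca(C)$ is independent of itself, and hence constant. Second, the partitions of the free $T^i$ and of the free $T^{i,-}$ into clusters are independent. As each is given by a conditionally i.i.d.\ sequence, the set of $i$ for which $T^i$ and $T^{i,-}$ lie in the same free cluster has density $\sum_Ca(C)a^-(C)$.

Let $\alpha\ge q$ be the probability that $T$ is free, and $\beta$ the probability that $T^-$ exists and is free. Taking expectations and using \eqref{pair}, we get
$$q\ \le\ a_*\beta+(1-\alpha)(1-\beta).$$
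Since $1-\alpha<q$, it follows that $a_*\ge q$. Let $G_x$ be the unique cluster of density $a_*$. This proves (a), and exchangeability gives $\Pr(T\in G_x)=a_*$.

For any dense $L$, the set $G_x\cap H[L]$ is a cluster of $H[L]$, and can be recognised there by using (a). Privacy in (b) follows. Finally, by Lemma~\ref{move} the event in (c) is determined inside $X\times H[L]$ for every dense $L$, so it is independent of itself.
\end{proof}

An edge $xy$ of $X$ is a \emph{wall} if $G_x$ and $G_y$ are not joined in $X\times H$. Let $\varphi(x)$ be the probability that $(x,S)$ has at most one open edge in its layer. The next lemma says that every wall resembles the Example.

\begin{lemma}\label{wall}
The ends of a wall can be named the tail $x$ and the head $y$ so that $\varphi(x)<1/4<\varphi(y)$ and the following holds for each lower vertex $T$. There are disjoint events $R$ and $B$, private to $(x,T)$, on which $(x,T)$ is joined in $\{x,y\}\times H$ to $G_x$ and to $G_y$ respectively. Writing $Z$ for the event $(y,T)\in G_y$, we have
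\begin{gather*}
\Pr(R)=\theta+o(1),\qquad\Pr(B)=1-\theta+o(1),\qquad\Pr(Z)=\kappa+o(1),\\
\Pr\big(Z\text{ fails and the edge }(x,T)(y,T)\text{ is closed}\big)=o(1).
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $X$ is the single edge $xy$, and that $T$ is the vertex in \eqref{pair}. Give a lower vertex the state $*$ if no open path of length two in its layer starts there. Otherwise call it red if it is joined to $G_x$, blue if it is joined to $G_y$, and green if it is joined to neither.

The state of $(x,T)$ is private. Indeed, if it is not $*$, then by Lemma~\ref{move} there is an open path of length two in $\{x\}\times H[T\cup L]$ from $(x,T)$ to another lower vertex $(x,T_1)$. If $(x,T_1)$ is joined to $G_x$ or $G_y$, then it is joined inside $X\times H[T_1\cup L]$ to the part of that cluster in $X\times H[L]$. As $T\not\subset T_1$, this graph lies in $U(x,T,L)$. The same applies to $(y,T)$.

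Thus the states of $(x,S)$, $(x,T)$, $(y,S)$ and $(y,T)$ are independent. In each layer, the two states are equal and different from $*$ on the event in \eqref{pair}. By Lemma~\ref{giant}(b) and Observation~\ref{maj}, each state in layer $x$ is red, and each state in layer $y$ is blue, with probability at least $q$. Also, an edge between the layers is closed if its ends have different colours.

Apply Lemma~\ref{square} twice, counting green first as blue and then as red. The probabilities of $*$ show that the same alternative occurs both times, so green has probability $o(1)$. After interchanging $x$ and $y$ if necessary, the probabilities of (red, blue, $*$) are, up to $o(1)$,
$$(\theta,1-\theta,0)\ \text{ in layer }x,\qquad(0,\kappa,1-\kappa)\ \text{ in layer }y.$$
Let $R$ and $B$ be the events that $(x,T)$ is red and blue.

Next, in layer $y$, classify the states other than $*$ by membership of $G_y$. Let $g_S,g_T$ be the probabilities of the class in $G_y$, and $o_S,o_T$ those of the other class. As before, $g_Sg_T+o_So_T\ge q$ and $g_S\ge q$. Hence
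$$g_So_T\le(g_S+o_S)(g_T+o_T)-q=o(1),$$
so $\Pr(Z)=\kappa+o(1)$. The edge $(x,T)(y,T)$ is closed on $R\cap Z$, which has probability $1-p_*+o(1)$. This gives the last assertion of the lemma.

It remains to estimate $\varphi$. If $(y,S)$ has state $*$, then it has at most one open edge in its layer, except on an event of probability $4/r$. Thus $\varphi(y)\ge1-\kappa-o(1)>1/4$. In layer $x$, the states of $S$ and $T$ agree with probability $p_*+o(1)$. So, up to probability $o(1)$, their agreement implies the event in \eqref{pair}, and likewise for $T'$. Therefore
$$\varphi(x)\le\theta(1-\theta)^2+(1-\theta)\theta^2+o(1)=0.232\ldots+o(1)<1/4.\qedhere$$
\end{proof}

\begin{lemma}\label{adm}
If $y$ is the head of a wall $xy$, then no neighbour of $y$ other than $x$ is the tail of a wall. In particular, if $X$ is an induced subgraph of $\Z^m$, then the walls form an admissible set.
\end{lemma}

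\begin{proof}
Suppose that $x'\ne x$ is adjacent to $y$ and is the tail of a wall $x'y'$. Let $R,B,Z$ be the events of Lemma~\ref{wall} for $xy$, and $R',B'$ those for $x'y'$. Let $f$ be the edge $(y,T)(x',T)$. We use Lemma~\ref{giant}(c) twice.

The cluster $G_y$ is not joined to both $G_{x'}$ and $G_{y'}$. So $f$ is almost surely closed on one of $Z\cap R'$ and $Z\cap B'$, which gives $\Pr(Z,\ f\text{ open})\le\kappa\theta+o(1)$.

Let $A$ be the event that $Z$ fails, $f$ is open and $R'$ holds. It is independent of $R$ and of $B$. The cluster $G_{x'}$ is not joined to both $G_x$ and $G_y$, so the edge $(x,T)(y,T)$ is almost surely closed on one of $A\cap R$ and $A\cap B$. Lemma~\ref{wall} now gives $\Pr(A)=o(1)$. The same holds with $B'$ in place of $R'$.

Thus $\Pr(f\text{ open})\le\kappa\theta+o(1)<p_*$, a contradiction. Admissibility follows, since $\varphi$ shows that no vertex is both a head and a tail.
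\end{proof}

\section{From spheres to the lattice}\label{reduce}

For $V\subset\Z^k$, we say that a path or an event is \emph{over $V$} if it involves only edges inside $V\times Q_n$. Given a set $W_v$ in the fibre $\{v\}\times Q_n$, let $K_v$ be the cluster of that fibre which contains more than half of $W_v$, if there is one. A statement that $K_v$ is joined to something includes its existence. Distances in $\Z^k$ are measured in the $\ell^\infty$ norm.

\begin{prop}\label{struct}
For all $k\in\N$ and $\eps>0$ there is $n$ with the following property. Given a $p_*$-model on $\Z^k\times Q_n$, we can choose the sets $W_v$, and call some vertices of $\Z^k$ \emph{dusty}, so that \textup{(a)--(c)} hold.
\begin{enumerate}
\item[(a)] Each $K_v$ exists with probability at least $1-\eps$. If $u,v$ are adjacent, and both or neither are dusty, then $K_u$ is joined to $K_v$ over $\{u,v\}$ with probability at least $1-\eps$.
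\end{enumerate}
Call an edge $uv$ a \emph{barrier} if the probability that $K_u$ is joined to $K_v$ over the set of vertices within distance $1$ of $\{u,v\}$ is less than $1-\eps$. Orient it towards its dusty end.
\begin{enumerate}
\item[(b)] The barriers form an admissible set.
\item[(c)] Let $F$ be a unit subcube of $\Z^k$ and $e$ a unit lattice vector orthogonal to it, and suppose that $z\to z+e$ is a barrier for every $z\in F$. Then there is $T\in Q_n$ such that the following holds for each $z\in F$, with $z^0=(z,T)$ and $z^1=(z+e,T)$. There are disjoint events $R_z,B_z$ over $\{z,z+e\}$, on which $z^0$ is joined over $\{z,z+e\}$ to $K_z$ and to $K_{z+e}$ respectively, and an event $Z_z$ over $\{z+e\}$, on which $z^1\in K_{z+e}$, such that
\begin{equation}\label{near}
\begin{gathered}
\Pr(R_z)\ge\theta-\eps,\qquad\Pr(B_z)\ge1-\theta-\eps,\qquad\Pr(Z_z)\ge\kappa-\eps,\\
\Pr(Z_z\text{ fails and }z^0z^1\text{ is closed})\le\eps.
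\end{gathered}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r$ so that Section~\ref{spheres} applies and the errors in Lemma~\ref{wall} are below $\eps/10$. Fix $t$ with $\Pr(\mathrm{Bin}(t,0.52)\le t/2)<\eps/10$. Let $s\ll m\ll N$ be large, and put $n=(3^k+1)N$. Split $[n]$ into pools of size $N$: one for each residue class of $\Z^k$ modulo $3$, and one spare.

\smallskip\noindent\emph{Choosing the coordinates.}
Call $v$ dusty if there are an $m$-subset $I$ of its pool and a set $o\subset[n]\setminus I$ with $|o|\le1$ such that the following holds. For every $(r+1)$-set $S\subset I$, with probability greater than $1/4$, at most one of the edges at $(v,o\cup S)$ in the directions of $S$ is open. In that case fix such a pair $(o_v,I_v)$. Otherwise let $o_v=\emptyset$, and let $I_v$ be the whole pool.

A \emph{window} is a translate $\Delta$ of $\{0,1,2\}^k$. Put $C_\Delta=\bigcup_{v\in\Delta}o_v$, and let $J_\Delta$ be the spare pool. Delete $C_\Delta$ from $J_\Delta$ and from each $I_v$ with $v\in\Delta$. Each set loses a bounded number of elements.

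We now shrink these sets so that, in every window, for subsets $A_v\subset I_v$ and $A\subset J_\Delta$ of size at most $s$, the law of the configuration on
$$\Delta\times\big\{y:y\subset C_\Delta\cup A\cup\textstyle\bigcup_{v\in\Delta}A_v\big\}$$
depends only on the sizes of the subsets, up to $1/s$ in total variation. Here subsets of equal size are identified in increasing order. We can do this while keeping every set of size at least $s^3$, and keeping
\begin{equation}\label{big}
|I_v|\ge m\quad\text{whenever $v$ is not dusty.}
\end{equation}
To see this, treat the windows in $3^k$ rounds of disjoint windows, and round the laws to a finite set of values. In a window, first apply the product Ramsey theorem to $J_\Delta$ and the sets of the non-dusty vertices, colouring a tuple by the list of laws for all choices from the dusty sets. The number of colours does not depend on $N$. Then apply it to the dusty sets, for which the number of colours does not depend on $m$. The property obtained survives later shrinking.

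Finally choose $r$-sets $T^1<\dots<T^t$ in $I_v$, leaving at least $s$ elements of $I_v$ before, after and between their elements. Put $W_v=\{(v,o_v\cup T^i):i\le t\}$.

\smallskip\noindent\emph{Passing to a limit.}
Suppose that for arbitrarily large $s$ there is a model for which these choices fail. Each failure occurs within a window $\Delta$. Pass to a subsequence along which the failing assertion, the dusty vertices, the barriers and the coincidences among the $o_v$ in $\Delta$ are the same, and the above laws converge.

We obtain a $p_*$-model on the product of $\Delta$ with an infinite-dimensional cube. Its directions form a finite set $C$, together with disjoint copies $I_v$ $(v\in\Delta)$ and $J$ of $\QQ$, and it is homogeneous in each copy separately. Because of the spacing, each $W_v$ is a fixed set in the limit, and probabilities of events involving $W_v$ and finitely many edges converge.

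Fix $V\subset\Delta$. A \emph{frame} is a triple $(v,y;I)$, where $v\in V$, $I$ is one of the copies of $\QQ$, and $y$ is a finite set of directions outside $I$. It determines a layer, with vertices $(v,y\cup u)$ for $u\in H[I]$, and so a cluster as in Lemma~\ref{giant}. Two frames are \emph{equivalent} if their clusters are almost surely joined over $V$.

For fixed $I$, the $I$-frames form the product of $V$ with a cube. Two adjacent inequivalent frames form a wall in any finite set $X$ of $I$-frames containing them, and for the rest of this proof `wall' means such a pair. By Lemmas~\ref{adm} and~\ref{height}(a), these walls form an admissible and convex set.

\claim{1} Let $I'\ne I$ be another copy of $\QQ$, disjoint from $y$. The frames $(v,y\cup A';I)$ with $\emptyset\ne A'\subset I'$ are all equivalent. Any wall between one of them and $(v,y;I)$ has its tail at $(v,y;I)$.

\begin{proof}[Proof of claim]
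By homogeneity in $I'$, the height of $(v,y\cup A';I)$ depends only on $|A'|$. No frame is the head of two walls, so the only possible change of height is an increase between sizes $0$ and $1$.
\end{proof}

\claim{2} Let $A\subset I$ and $A'\subset I'$ be $r$-sets, and let $y$ avoid $I\cup I'$. Then $(v,y\cup A';I)$ and $(v,y\cup A;I')$ are equivalent. If $(v,y)$ is moved to a neighbour $(v',y')$ which also avoids $I\cup I'$, then the two resulting edges between frames are either both walls, with the same orientation, or neither is a wall.

\begin{proof}[Proof of claim]
The vertex $(v,y\cup A\cup A')$ belongs to each of the two clusters with probability at least $q$, and so to both with probability at least $2q-1$. For disjoint choices of $A$ and $A'$, privacy lets us determine these events inside disjoint vertex sets. So almost surely one of them occurs, and Claim~1 gives the equivalence.

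It follows that one of the two edges is a wall only if the other is. Suppose that the orientations differ, with the $I$-frame at $(v,y)$ a tail and the $I'$-frame a head. By Lemma~\ref{wall}, the events $B$ for the first wall and $Z$ for the second both hold at $(v,y\cup A\cup A')$ with probability at least $\kappa-\theta-o(1)>0$. Repeating as before shows that the two ends of the wall are equivalent, a contradiction.
\end{proof}

Let $M_v=(v,o_v;I_v)$. Fix $r$-sets $A_v\subset I_v$ and $A\subset J$, and let $Y$ be the finite cube with directions $C\cup\bigcup_vA_v$.

\claim{3} The frame $M'_v=(v,o_v\cup A_v;J)$ is equivalent to $M_v$, and is not the tail of a wall inside $\{v\}\times Y$.

\begin{proof}[Proof of claim]
If $v$ is dusty, then $\varphi(M_v)\ge1/4$, so $M_v$ is not a tail. If not, then by \eqref{big} every frame $(v,o;I_v)$ with $|o|\le1$ has $\varphi\le1/4$, and so is not a head. In either case Lemma~\ref{height}(c) shows that $M_v$ has maximum height among the $I_v$-frames over $v$.

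By Claim~1, the frame $(v,o_v\cup A;I_v)$ is equivalent to $M_v$ and also has maximum height. Claim~2 now gives the equivalence, and deals with the directions outside $A_v$. By Claim~1 there are no walls at $M_v'$ in the directions of $A_v$.
\end{proof}

\claim{4} Suppose that $u,v\in V$ are adjacent and $M_u,M_v$ are inequivalent. Then exactly one of $u,v$ is dusty, and every edge between the $J$-frames in $\{u\}\times Y$ and $\{v\}\times Y$ is a wall with its head over the dusty vertex.

\begin{proof}[Proof of claim]
Partition the hypercube $\{u,v\}\times Y$ into the frames equivalent to $M'_u$ and the rest. Take a height function for the convex set of edges between the two parts. The heights of $M_u'$ and $M_v'$ have different parities, so by Lemma~\ref{height}(c) one of them, say $M'_u$, is a tail. By Claim~3 and Lemma~\ref{height}(d), all the edges in question are walls, with heads over $v$.

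By Claim~2, for $w\in\{u,v\}$ there is a wall from $(u,o_w\cup A;I_w)$ to $(v,o_w\cup A;I_w)$. Delete the elements of $A$ one at a time. No wall is crossed at the tail, by Claim~1, nor at the head, by admissibility. So at each step the parallel edge is a wall, with the same orientation. Hence $M_u$ is a tail and $M_v$ is a head. As in Claim~3, this means that $v$ is dusty and $u$ is not.
\end{proof}

We now return to large finite $s$. By Lemma~\ref{giant}(b), the cluster of $M_v$ contains more than half of $W_v$ with probability greater than $1-\eps/10$. Connections are witnessed by finite paths. So $K_v$ exists with probability at least $1-\eps$, and if $M_u$ and $M_v$ are equivalent then $K_u$ and $K_v$ are joined over $V$ with probability at least $1-\eps$. Claim~4 with $V=\{u,v\}$ gives (a).

For (b), consider two barriers which share a vertex or are opposite sides of a square, and let $V$ be the set of their ends. Each has inequivalent ends. By Claim~4 they give walls with the same orientations among the frames $(v,\emptyset;J)$, and those walls are admissible.

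For (c), take $V=\{z,z+e\}$. By Claim~4, the $J$-frames in $\{z\}\times Y$ all have $\varphi<1/4$, and those in $\{z+e\}\times Y$ all have $\varphi>1/4$. So neither cube contains a wall, whichever set $V$ is used to define equivalence. Claim~3 with $V=\{w\}$ then shows that the clusters of $(w,\emptyset;J)$ and $M_w$ are almost surely joined over $\{w\}$, for $w\in\{z,z+e\}$.

Fix an $r$-set $T\subset J$, and take the events $R,B,Z$ of Lemma~\ref{wall} for the wall from $(z,\emptyset;J)$ to $(z+e,\emptyset;J)$. Approximate them by events involving finitely many edges, keeping the first two disjoint. Then intersect each with the event that its required connection is present within a large finite set of edges. This changes each event by probability less than $\eps/2$, so (c) holds for large $s$. We have contradicted the assumed failure.
\end{proof}

\section{An exact inequality}\label{leak}

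The errors in Proposition~\ref{struct} are fixed once $n$ is, whereas $p-p_*$ may be arbitrarily small. The next lemma overcomes this. In its proof every error is multiplied by a quantity that vanishes in the Example.

\begin{lemma}\label{conflict}
There are absolute constants $D\in\N$ and $\eta,c>0$ such that the following holds for every $p>p_*$. Consider a $p$-model on a graph containing $Q_D\times K_2$, whose vertices we write as $z^0,z^1$ for $z\in Q_D$. Let $P_z\supset\{z^0,z^1\}$ be disjoint vertex sets. Let $R_z,B_z$ be disjoint events determined inside $P_z$, let $Z_z$ be determined inside $P_z\setminus\{z^0\}$, and suppose that \eqref{near} holds with $\eps=\eta$.

Colour $z^0$ red on $R_z$ and blue on $B_z$, and colour $z^1$ blue on $Z_z$. Then with probability at least $c(p-p_*)$ an open path in $Q_D\times K_2$ joins a red vertex to a blue one.
\end{lemma}

\begin{proof}
Call such a path a \emph{conflict}, and let $\gamma$ be the probability that there is one. We may assume that $\gamma\le\eta$. Call $z^1$ \emph{solid} if $Z_z$ holds. If $z^1$ is not solid and $z^0z^1$ is open, give $z^1$ the colour of $z^0$, if any. This does not change $\gamma$, and now each vertex is uncoloured with probability at most $3\eta$.

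Let $N$ be a large constant and $D=2N+5$. Implied constants below do not depend on $N$ or $\eta$. A \emph{test} consists of an ordered edge $xy$ of $Q_D$ and, for each of $x^0,x^1,y^0,y^1$, a sequence of $N+2$ neighbours in its own copy of $Q_D$, called \emph{probes}. The probes must project to distinct vertices of $Q_D\setminus\{x,y\}$. The first two in each sequence are \emph{special}, and the rest are \emph{ordinary}.

Given a test, let $\tP$ be $\Pr$ conditioned on the following eight independent events: the special probes of $x^0$ are red and blue respectively, so are those of $y^0$, and the special probes of $x^1$ and $y^1$ are solid. Each event has probability at least $0.3$, so $\tP(\text{conflict})=O(\gamma)$. The edges of the square $x^0y^0y^1x^1$ are still open with probability at least $p$.

For a vertex $w$ of the square, call a neighbour \emph{live} if it is coloured and its edge to $w$ is open. Define the \emph{state} $\sigma(w)$ to be blue if $w$ is solid. Otherwise let it be the colour of the first live probe of $w$, or $*$ if there is none. The four states are independent under $\tP$. Write $\rho(w)$ and $\beta(w)$ for the $\tP$-probabilities of red and blue.

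Two adjacent vertices of $Q_D\times\{0\}$ have opposite colours with probability $1-p_*-O(\eta)$. So the probability that they have the same colour and a closed edge is $O(\eta)$. Applying this to the special probes shows that, for small $\eta$ and $z\in\{x,y\}$,
\begin{equation}\label{rough}
\rho(z^0)\ge0.6,\qquad\beta(z^0)\ge0.3,\qquad\beta(z^1)\ge0.7,
\end{equation}
the last because $\Pr(Z_z)\ge\kappa-\eta$. For $i\in\{0,1\}$ and $z\in\{x,y\}$, define
\begin{align*}
u&=\tP(\sigma(x^0)=*)+\tP(\sigma(y^0)=*),\qquad v=\rho(x^1)+\rho(y^1),\\
\lambda_i&=\tP\big(\sigma(x^i)=\sigma(y^i)\ne*,\ x^iy^i\text{ closed}\big),\\
\mu_z&=\tP\big(\sigma(z^1)=*,\ z^0z^1\text{ closed}\big),\\
g_i&=\tP\big(x^iy^i\text{ open, and }\sigma(x^i)=*\text{ or }\sigma(y^i)=*\big).
\end{align*}
The \emph{loss} of the test is $\Lambda=u+v+\lambda_0+\lambda_1+\mu_x+\mu_y$. Let $\bar\Lambda$ be its average over all tests.

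\claim{1} $p-p_*+\Lambda=O(g_0+g_1+\gamma)$.

\begin{proof}[Proof of claim]
Put $a=\sqrt{\rho(x^0)\rho(y^0)}$ and $b=\sqrt{\beta(x^1)\beta(y^1)}$. By \eqref{rough} we have $0.6\le a\le0.7$, $b\ge0.7$ and $v\le0.6$. By Cauchy--Schwarz, $\sqrt{\beta(x^0)\beta(y^0)}\le1-a-u/2$. Also $\rho(x^1)\rho(y^1)\le v^2/4\le0.15v$.

An open edge between opposite states gives a conflict. Considering the edge $x^0y^0$, the edge $x^1y^1$, and the average of the other two edges of the square, we obtain
\begin{align*}
p&\le a^2+(1-a)^2-0.15u-\lambda_0+g_0+O(\gamma),\\
p&\le b^2+0.15v-\lambda_1+g_1+O(\gamma),\\
p&\le1-ab-0.15v-(\mu_x+\mu_y)/2+O(\gamma).
\end{align*}
Subtract $p_*$ from each line, and use
\begin{gather*}
a^2+(1-a)^2-p_*=2(a+\theta-1)(a-\theta),\qquad b^2-p_*=(b+\kappa)(b-\kappa),\\
1-ab-p_*=-b(a-\theta)-\theta(b-\kappa).
\end{gather*}
Now add the lines with weights $b/(2(a+\theta-1))\in[1,3]$, $\theta/(b+\kappa)\in[1/3,1/2]$ and $1$. The terms in $a-\theta$ and $b-\kappa$ cancel, and every term of $\Lambda$ has coefficient at most $-0.07$.
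\end{proof}

\claim{2} For each $i$, the average over tests of
$$\tP\big(\sigma(x^i)=*,\ x^iy^i\text{ open},\ y^i\text{ coloured}\big)$$
is $O\big((\bar\Lambda+\gamma)/N\big)$.

\begin{proof}[Proof of claim]
Only the conditioning on the special probes of $x^i$ affects this event. Let $E$ be the event that $x^i$ is not solid and its edges to both special probes are closed. The event in the claim says that $E$ holds and that, among $y^i$ and the ordinary probes of $x^i$, only $y^i$ is live. In a uniformly random test these $N+1$ neighbours play symmetric roles. So the average is at most $1/N$ times the average of
$$\tP(E\text{ holds and some ordinary probe of $x^i$ is live}).$$

Split this event according to the colour of the first live ordinary probe. If $i=1$ and that colour is red, then $\sigma(x^1)$ is red, so this part has probability at most $v$.

In each remaining case $x^i$ has a closed edge to a special probe $w$ of that colour, and $w$ is solid if $i=1$. Keep only this information about $w$ and the colour of the first live ordinary probe, and remove the conditioning at the cost of a constant factor. Form a new test with $w$ in the place of $y^i$, the same ordinary probes for $x^i$, and all other probes chosen at random. The new test is uniform, and our event is independent of its conditioning.

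On our event, unless there is a conflict, $\sigma(x^i)$ in the new test is the colour of $w$. Moreover $\sigma(w)$ is that colour too, or else $i=0$ and $\sigma(w)=*$. So the probability is at most $\lambda_i+u+O(\gamma)$, evaluated in the new test. Averaging proves the claim.
\end{proof}

\claim{3} The average of $g_0+g_1$ is $O\big((\eta+1/N)\bar\Lambda+\gamma\big)$.

\begin{proof}[Proof of claim]
By symmetry and Claim~2, it suffices to consider the event $A_i$ that $\sigma(x^i)=*$, $x^iy^i$ is open and $y^i$ is uncoloured. By independence, $\tP(A_0)\le3\eta u$.

Say that $y^1$ is \emph{anchored} to a colour if that colour is $\sigma(y^1)$, or if it is $\sigma(y^0)$ and $y^0y^1$ is open. Consider the part of $A_1$ on which $y^1$ is anchored to a given colour. It is independent of $\sigma(x^0)$, which is the opposite colour with probability at least $0.3$. In that case $x^0x^1$ is closed, or there is a conflict. Hence this part has probability at most
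$$4\,\tP\big(\sigma(x^1)=*,\ x^0x^1\text{ closed},\ y^1\text{ uncoloured}\big)+O(\gamma)\le12\eta\mu_x+O(\gamma).$$

Finally suppose that $y^1$ is not anchored, so that $\sigma(y^1)=*$. If $x^1$ is coloured, then Claim~2 applies with $x$ and $y$ interchanged. The event that $x^1$ is uncoloured is independent of the anchoring of $y^1$, so the remaining case contributes at most $3\eta(\mu_y+u)$.
\end{proof}

Averaging Claim~1 and using Claim~3 gives
$$p-p_*+\bar\Lambda=O\big((\eta+1/N)\bar\Lambda+\gamma\big).$$
For $N$ large and $\eta$ small, this implies that $p-p_*=O(\gamma)$.
\end{proof}

We now fix $k=D+3$, a sufficiently small absolute constant $\eps>0$, and the integer $n$ given by Proposition~\ref{struct}.

\begin{lemma}\label{cross}
For each $p>p_*$ there is $\ell$ such that the following holds for every $p$-model on $\Z^k\times Q_n$. Suppose that $y\to y+e$ is a barrier for all $y$ within distance $\ell$ of $x$ with $y-x$ orthogonal to $e$. Then, with probability at least $7/8$, $K_x$ is joined to $K_{x+e}$ over the vertices within distance $\ell$ of $x$.
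\end{lemma}

\begin{proof}
Use coordinates $(i,z,w)\in\{0,1\}\times\Z^D\times\Z^2$, with $x$ at the origin and $e$ the first direction. Call an edge $uv$ with constant $i$ \emph{linked} if $K_u$ is joined to $K_v$ over $\{u,v\}$. The heads are all dusty and the tails are not, so each such edge is linked with probability at least $1-\eps$.

Say that $(i,z)$ \emph{escapes} if linked edges lead from the centre of the square $\{(i,z)\}\times[-\ell,\ell]^2$ to its boundary. By Lemma~\ref{peierls}, this has probability at least $1-\min\{\eta/2,1/100\}$.

Place $g$ disjoint unit cubes side by side in $\Z^D$, the first containing the origin. For $z$ in one of them, let $P_z$ be the union of the fibres over $\{0,1\}\times\{z\}\times[-\ell,\ell]^2$. Take the events of Proposition~\ref{struct}(c) at $w=0$. Intersect $R_z$ with the event that $(0,z)$ escapes, and intersect $B_z$ and $Z_z$ with the event that $(1,z)$ escapes.

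Lemma~\ref{conflict} now applies to each cube, and different cubes are independent. So if $g=g(p)$ is large, then with probability at least $0.99$ some cube has a conflict. This joins $K_{(0,z,0)}$ to $K_{(1,z',0)}$ for some escaping $(0,z)$ and $(1,z')$.

Keep $g$ fixed and let $\ell\to\infty$. By Lemma~\ref{peierls}, the following hold with probability tending to one. In each of our squares, linked edges cross the annulus. For each two adjacent squares with the same $i$, the annulus contains a circuit along which the edges of both squares, and the edges between them, are all linked. These events join together all the escaping centres with a given $i$. Since $(0,0)$ and $(1,0)$ both escape with probability at least $0.98$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{slab}}\label{final}

Fix $p>p_*$ and a $p$-model on $\Z^k\times Q_n$. Write $\Lambda(x,M)$ for the cube of radius $M$ about $x$ in $\Z^k$, and put $s_j=100^{j+1}$ and $M_j=10s_j$.

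Call $v$ \emph{$0$-faulty} if $K_v$ does not exist, or if for some edge $uv$ which is not a barrier, $K_u$ and $K_v$ are not joined over the vertices within distance $1$ of $\{u,v\}$. Call $x$ \emph{$(j+1)$-faulty} if $\Lambda(x,3M_j)$ contains two $j$-faulty vertices at distance greater than $s_j$. A vertex which is not $j$-faulty is \emph{$j$-sound}.

By induction, whether $x$ is $j$-faulty is an event over $\Lambda(x,s_j/3)$. So the supremum $\eps_j$ of its probability satisfies $\eps_0\le(2k+1)\eps$ and $\eps_{j+1}\le(61s_j)^{2k}\eps_j^2$. Since $\eps$ is small, it follows that
\begin{equation}\label{faults}
(6100s_j)^{2k}\eps_j\ \le\ \delta_j:=20^{-2^j}.
\end{equation}

A \emph{$j$-colouring} is a red--blue colouring of the $j$-sound vertices, together with an orientation of the bichromatic edges which makes them a convex set. The next lemma is de\-ter\-min\-is\-tic. It removes the faults of one scale, and shows that each remaining bichromatic edge has many witnesses at the previous scale.

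\begin{lemma}\label{erode}
Given a $j$-colouring $\chi$, there is a $(j+1)$-colouring $\chi'$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi'(x)=\chi(y)$ for some $j$-sound $y\in\Lambda(x,M_j)$.
\item[(b)] Let $x\to x+e$ be an oriented edge of $\chi'$. Then each edge $y\to y+e$ leaving $\Lambda(x,M_j)$ is an oriented edge of $\chi$, unless $y$ is within distance $s_j+1$ of a $j$-faulty vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s_j$, $M=M_j$ and $\Lambda(x)=\Lambda(x,M)$. An \emph{island} is a set of $j$-faulty vertices of diameter at most $s$, at distance more than $s$ from all the others. Let $\Omega$ be the union of the bounding boxes of the islands.

If $x$ is $(j+1)$-sound, then $\Lambda(x,M+1)$ meets at most one of these boxes, and all its $j$-faulty vertices lie in that box. By Lemma~\ref{height}(b) there is a height function $h$ on $\Lambda(x,M+1)\setminus\Omega$, and its parity determines $\chi$. For $x'$ within distance $1$ of $x$, put
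$$h'(x')=\max\{h(y):y\in\Lambda(x')\setminus\Omega\}.$$
Let $\chi'(x')$ be the colour of the vertices attaining the maximum. These colours, and the increments of $h'$, do not depend on $x$ or on the additive constant in $h$. Clearly (a) holds.

Let $F=\Lambda(x+e)\setminus\Lambda(x)$, and let $F_0$ be the set of $y\in F$ with $y,y-e\notin\Omega$.

\claim{1} If $\tau\ge h'(x)$ and $h(y)\le\tau$ for some $y\in F_0$, then $h'(x+e)\le\tau$.

\begin{proof}[Proof of claim]
The set $F_0$ is a cube of dimension at least two with a small box removed, so it is connected. Each of its vertices has a neighbour of height at most $\tau$ in $\Lambda(x)$. By \eqref{boot}, the bound $h\le\tau$ spreads through $F_0$.

Any other vertices of $F\setminus\Omega$ form a small box. Choose two coordinate directions in $F$, and in each a side on which this box borders $F_0$. Starting from the corresponding corner, \eqref{boot} gives $h\le\tau$ throughout the box.
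\end{proof}

Taking $\tau=h'(x)+1$ shows that $h'$ changes by at most one along an edge. Orient each bichromatic edge of $\chi'$ towards its higher end. The signed count around each square is then zero.

Suppose that $h'(x+e)>h'(x)$. Taking $\tau=h'(x)$ shows that $h(y)=h'(x)+1$ and $h(y-e)=h'(x)$ for every $y\in F_0$. This proves (b). Moreover, $\Lambda(x')$ meets $F_0$ for every neighbour $x'\ne x$ of $x+e$, so no such neighbour is lower than $x+e$. Thus each vertex is the head of at most one edge.
\end{proof}

Take $\ell$ from Lemma~\ref{cross}. We define local events $E_j(f)$ for oriented edges $f=(x\to x+e)$.
\begin{itemize}
\item $E_0(f)$ holds if $f$ is a barrier with this orientation, and $K_x$ is not joined to $K_{x+e}$ over $\Lambda(x,\ell)$.
\item $E_{j+1}(f)$ holds if, for every edge $f'=(y\to y+e)$ leaving $\Lambda(x,M_j)$, either $E_j(f')$ holds or $y$ is within distance $s_j+1$ of a $j$-faulty vertex.
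\end{itemize}
Note that $E_j(f)$ is an event over $\Lambda(x,\ell+s_j/8)$. Let $q_j=\sup_f\Pr(E_j(f))$.

\begin{lemma}\label{die}
$s_j^kq_j\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $M_j\ge\ell$, and consider the edges reached from $f$ by unwinding the definition of $E_{j+1}(f)$ down to level $0$. They include all the parallel edges of a flat patch of radius $\ell$. Some edge $f_0$ of this patch satisfies $\Pr(E_0(f_0))\le1/8$: either one of them is not a barrier with that orientation, or Lemma~\ref{cross} applies to the central one. Following a chain of edges from $f$ to $f_0$ and using \eqref{faults}, we obtain
$$q_{j+1}\le\frac18+\sum_{i\le j}\delta_i\le\frac14.$$

For large $j$, two edges leaving $\Lambda(x,M_j)$ at opposite corners of a face give independent conditions. Hence $q_{j+1}\le(q_j+\delta_j)^2$. Since $\delta_{j+1}=\delta_j^2$, the numbers $w_j=2(q_j+\delta_j)$ eventually satisfy $w_j\le2/3$ and $w_{j+1}\le w_j^2$. So they decay doubly exponentially.
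\end{proof}

\begin{proof}[Proof of Theorem~\ref{slab}]
Choose $j$ large. Call a vertex \emph{good} if it is $j$-sound and $E_j(f)$ fails for every oriented edge $f$ containing it. Tile a coordinate plane of $\Z^k$ by squares of side $s_j$. By \eqref{faults} and Lemma~\ref{die}, each square consists of good vertices with probability close to one, and these events have bounded range of dependence. By Lemma~\ref{peierls}, there is almost surely an infinite path $x_0,x_1,\ldots$ of good vertices.

Suppose that there is such a path, but all open clusters are finite. Colour a $0$-sound vertex $v$ red if $K_v$ is joined to $\Lambda(x_0,s_j)\times Q_n$, and blue otherwise. Only finitely many vertices are red. Every bichromatic edge is a barrier and satisfies $E_0$. So by Proposition~\ref{struct}(b) and Lemma~\ref{height}(a), this is a $0$-colouring.

Apply Lemma~\ref{erode} $j$ times. By part (b) and induction, every oriented edge of the resulting $j$-colouring satisfies $E_j$. Hence all the $x_i$ have the same colour. But by part (a), $x_0$ is red and $x_i$ is blue for large $i$. This contradiction proves Theorem~\ref{slab}, and with it Theorem~\ref{exact}.
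\end{proof}

\section{Further questions}

Our use of compactness gives no explicit value of $d_0$. The planar lower bound of~\cite{BJSS} shows that $d_0\ge3$.

\begin{qu}
What is the least $d$ for which $p_{\max}(\Z^d)=4-2\sqrt3$?
\end{qu}

Lemma~\ref{cross} uses two unbounded directions along a barrier, so the method says nothing about exactness over a planar base.

\begin{qu}
Is $p_{\max}(\Z^2\times Q_n)>4-2\sqrt3$ for every $n$?
\end{qu}

\section{Appendix: proofs of the tools in Section~\ref{tools}}

\begin{proof}[Proof of Observation~\ref{maj}]
The probability in question is at most the largest atom of $Y$ other than $*$, and likewise for $Y'$. So these atoms have masses $a,b\ge q$. If they were at different values, the probability would be at most $a(1-b)+(1-a)b<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{square}]
By compactness it suffices to show that the two stated solutions are the only ones when $\delta=0$. Put
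$$\xi=\big(\sqrt{a_1a_2},\sqrt{b_1b_2}\big),\qquad\xi'=\big(\sqrt{b_1'b_2'},\sqrt{a_1'a_2'}\big).$$
Each vector has length at least $\kappa$ and first coordinate at least $1/2$. By Cauchy--Schwarz, each has coordinate sum at most $1$, and $\xi\cdot\xi'\le1-p_*=\theta\kappa$.

As $\cos+\sin$ is increasing on $[0,\pi/4]$, the arguments of both vectors lie in $[0,\alpha]$, where $\alpha$ is the argument of $(\theta,1-\theta)$. Therefore $\xi\cdot\xi'\ge\kappa^2\cos\alpha=\theta\kappa$. Equality forces $\{\xi,\xi'\}=\{(\theta,1-\theta),(\kappa,0)\}$.

By symmetry, suppose that $\xi=(\theta,1-\theta)$. Equality in Cauchy--Schwarz gives $(a_i,b_i)=(\theta,1-\theta)$ for both $i$. Then $\theta b_i'+(1-\theta)a_i'\le\theta\kappa$ and $b_1'b_2'=\kappa^2$ imply that $(a_i',b_i')=(0,\kappa)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{height}]
(a) A square cannot have exactly one edge between different parts. Two adjacent such edges have a common tail, so there cannot be three or four. Two opposite such edges have the same orientation. In every case the signed count is zero.

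(b) It suffices to show that the union of the unit cubes of all dimensions spanned by $\Gamma$ is simply connected. This is clear for a box. In the second case, cover $\Gamma$ by the non-empty boxes obtained by restricting one coordinate to lie above, or below, the range of the removed box. All non-empty intersections are boxes, and the nerve is a join of $m\ge3$ non-empty discrete sets. Such a join is simply connected.

(c) If $v$ is not a tail, then its neighbours have height at most $h(v)$. Now use \eqref{boot} and induction on the graph distance from $v$.

(d) Let the edge be $v\to w$, and split $\Gamma$ into two halves along its direction. By (c), $h\le h(v)$ on the half containing $v$. If the same bound held at any vertex of the other half, then by \eqref{boot} it would spread through that half and reach $w$. So $h>h(v)$ throughout the other half, as required.
\end{proof}

\end{document}
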